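\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\allowdisplaybreaks

\begin{document}
\title[Sums of squares and Bessel functions of unequal orders]{Sums of squares and products of Bessel functions of unequal orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $r_k(n)$ for the number of ways of expressing $n$ as a sum of $k$ squares. Berndt, Dixit, Kim and Zaharescu proved the Popov--Guinand summation formula for $r_k(n)$ and used it to transform a series containing $I_\nu K_\nu$. They asked whether the two orders can be different. We give such a transformation, with Appell's $F_1$ in place of the Gaussian hypergeometric function, and extend it to any number of $I$-factors, all complex orders, and Hecke's class of Dirichlet series. We also find the exact rate of decay under which the summation formula holds for $k\geq3$, with no differentiability assumed. For $k\geq3$ the formula is shown to be true whenever its integrals converge absolutely and its series converge. For $k\geq5$ the series then converge automatically, though not always absolutely.
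\end{abstract}
\maketitle

\section{Introduction}

Since the work of Vorono\"{\i} and Hardy on lattice points, summation formulas have been the usual source of identities between arithmetical functions and Bessel functions. Let $r_k(n)$, $k\geq2$, count the $m\in\Z^k$ with $|m|^2=n$, and let $J_\nu$, $I_\nu$, $K_\nu$ be the Bessel functions in the notation of \cite{Wa}. The summation formula for $r_k(n)$, stated without hypotheses by Popov and by Guinand \cite{Gu}, reads
\begin{multline}\label{PG}
\sum_{n=1}^\infty r_k(n)n^{\frac12-\frac k4}F(n)-\frac{\pi^{k/2}}{\G(\frac k2)}\int_0^\infty x^{\frac k4-\frac12}F(x)\,dx\\
=\sum_{n=1}^\infty r_k(n)n^{\frac12-\frac k4}G(n)-\frac{\pi^{k/2}}{\G(\frac k2)}\int_0^\infty x^{\frac k4-\frac12}G(x)\,dx,
\end{multline}
where
\begin{equation}\label{Hankel}
G(y)=\pi\int_0^\infty F(t)J_{\frac k2-1}(2\pi\sqrt{yt})\,dt.
\end{equation}
Berndt, Dixit, Kim and Zaharescu \cite[Theorem 1.5]{BDKZ}, who recount its history, proved \eqref{PG} under the assumptions that certain of the functions $x^jF^{(j)}(x)$ lie in $L^2(0,\infty)$ and that, for some $\tau>0$,
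\begin{equation}\label{old}
F(x),\,G(x)=O\big(x^{-\frac k4-\frac12-\tau}\big)\qquad(x\to\infty).
\end{equation}
Their main theorem is an application of it. For $\alpha,\beta\in\C\setminus(-\infty,0]$ and $n\geq0$, put
\[
s_n=\sqrt{n+\alpha}+\sqrt{n+\beta},\quad d_n=\sqrt{n+\alpha}-\sqrt{n+\beta},\quad P_n=\sqrt{n+\alpha}\sqrt{n+\beta}.
\]

\begin{theorem}[{\cite[Theorem 1.6]{BDKZ}}]\label{source}
If $\Re\sqrt\alpha\geq\Re\sqrt\beta>0$ and $\Re\nu>0$, then
\begin{multline*}
\sum_{n=1}^\infty r_k(n)I_\nu(\pi d_0\sqrt n)K_\nu(\pi s_0\sqrt n)=-\frac1{2\nu}\Big(\frac{d_0}{s_0}\Big)^{\nu}
+\frac{\G(\nu+\frac k2)}{2^{k-1}\pi^{k/2}\G(\nu+1)}\\
\times\sum_{n=0}^\infty\frac{r_k(n)s_n^{k-2}}{P_n^{k-1}}\Big(\frac{d_n}{s_n}\Big)^{\nu}
{}_2F_1\Big(\nu+1-\frac k2,1-\frac k2;\nu+1;\frac{d_n^2}{s_n^2}\Big).
\end{multline*}
\end{theorem}

The case $k=2$ is an identity of Popov, and formulas of Hardy and of Dixon and Ferrar are limiting cases. Berndt, Dixit, Gupta and Zaharescu \cite{BDGZ} later replaced $r_k(n)$ by the coefficients of a Dirichlet series with Hecke's functional equation, and Dixit and Roy \cite{DR} found an analogue for divisor functions. In both papers $I$ and $K$ have the same order. Ribeiro \cite{Ri} has related formulas with a single Whittaker function. The question of unequal orders was raised in \cite[Section 6]{BDKZ}.

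We improve both theorems of \cite{BDKZ}, beginning with the summation formula. Call $(F,G)$ a \emph{Hankel pair} if $F$ and $G$ are continuous on $(0,\infty)$, $x^{k/4-1/2}(|F|+|G|)$ is integrable on $(0,1)$, and \eqref{Hankel} holds. Let $\Sigma_N(F)$ be the left side of \eqref{PG} with the sum and the integral both stopped at $N$.

\begin{theorem}\label{decay}
Let $(F,G)$ be a Hankel pair such that, as $x\to\infty$,
\[
G(x)=O\big(x^{-\frac k4-\frac12}\big),\qquad
F(x)=\begin{cases}o\big(x^{-\frac k4-\frac12}\big),&k\geq3,\\ o\big(1/(x\log\log x)\big),&k=2.\end{cases}
\]
Then $\Sigma_N(F)-\Sigma_N(G)\to0$. Thus, if one side of \eqref{PG} exists as the limit of $\Sigma_N$, so does the other, and they are equal.

On the other hand, for every $k\geq2$ there is a Hankel pair satisfying \eqref{old} with $\tau=0$ for which all four terms in \eqref{PG} converge and the right side exceeds the left side by $\log4$.
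\end{theorem}

It is natural to ask for \eqref{PG} with no hypothesis beyond the existence of its terms. Now \eqref{PG} is Poisson's formula for a radial function on $\R^k$, and on the line Katznelson \cite{Ka} constructed a continuous $f$ with $f,\hat f\in L^1$ for which the two series converge to different sums. The weights that restore the formula on the line are determined in \cite{KL,ST}. For radial functions in three or more dimensions, no weight is needed.

\begin{theorem}\label{Lone}
Consider Hankel pairs for which both integrals in \eqref{PG} converge absolutely.
\begin{enumerate}
\item[(i)] If $k\geq3$ and both series in \eqref{PG} converge, then \eqref{PG} holds.
\item[(ii)] If $k\geq5$, both series always converge. Hence \eqref{PG} always holds.
\item[(iii)] For every $k\geq2$ there is such a pair for which the first series does not converge absolutely. For $k=2$ there is one for which it diverges.
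\end{enumerate}
\end{theorem}

We turn to the transformation. Appell's function
\[
F_1(a;b,b';c;x,y)=\sum_{i,j\geq0}\frac{(a)_{i+j}(b)_i(b')_j}{(c)_{i+j}\,i!\,j!}x^iy^j
\]
continues analytically to all $x,y\in\C\setminus[1,\infty)$. The next theorem answers the question in \cite{BDKZ}. Its case $\mu=\nu$ is Theorem \ref{source}.

\begin{theorem}\label{main}
Let $\alpha\neq\beta$ lie in $\C\setminus(-\infty,0]$, let $\Re\nu>0$, and let $\mu\in\C\setminus\{-1,-2,\dots\}$. Then, with the same branch of $d_0^\mu$ on both sides,
\begin{multline}\label{maineq}
\sum_{n=1}^\infty r_k(n)n^{\frac{\nu-\mu}2}I_\mu(\pi d_0\sqrt n)K_\nu(\pi s_0\sqrt n)\\
=\frac{(\pi d_0/2)^\mu}{2\G(\mu+1)(\pi s_0/2)^\nu}\bigg\{-\G(\nu)+\frac{2^k\G(\nu+\frac k2)}{\pi^{k/2}}\sum_{n=0}^\infty\frac{r_k(n)s_0^{2\nu}}{s_n^{2\nu+k}}\\
\times F_1\Big(\nu+\frac k2;\mu-\nu,\nu-\mu+\frac k2;\mu+1;\frac{d_0^2}{s_n^2},\frac{d_n^2}{s_n^2}\Big)\bigg\}.
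\end{multline}
\end{theorem}

We deduce this from a transformation in which the power of $n$ and the number of factors are free. Let $\mathbf I_\mu(z)=(z/2)^{-\mu}I_\mu(z)$, which is entire in $\mu$ and $z$. Normalize Lauricella's function by
\[
\mathbf F_C(A,B;c_0,\dots,c_p;x_0,\dots,x_p)=\sum_{m_0,\dots,m_p\geq0}\G(A+M)\G(B+M)\prod_{j=0}^p\frac{x_j^{m_j}}{m_j!\,\G(c_j+m_j)},
\]
where $M=m_0+\dots+m_p$. For $\Re b>\sum_{j=1}^p|\Re a_j|$, define
\begin{align}
h(t)&=t^\lambda K_\nu(2\pi bt)\prod_{j=1}^p\mathbf I_{\mu_j}(2\pi a_jt),\notag\\
H(y)&=\frac{\pi^{k/2}}{2(\pi b)^{k+\lambda}}\mathbf F_C\Big(\frac{k+\lambda-\nu}2,\frac{k+\lambda+\nu}2;\frac k2,\mu_1+1,\dots,\mu_p+1;\notag\\
&\hspace{58mm}-\frac y{b^2},\frac{a_1^2}{b^2},\dots,\frac{a_p^2}{b^2}\Big).\label{Hdef}
\end{align}
The series converges for small $y$ and $a_j$, and \eqref{Hint} below continues $H$ to all these $a_j,b$ and all $y\geq0$. Imaginary values of $a_j$ give factors $J_{\mu_j}$.

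\begin{theorem}\label{general}
Let $\mu_1,\dots,\mu_p\in\C$. If $\Re\lambda>|\Re\nu|$, or if $\lambda=\nu$ and $\Re\nu>0$, then
\[
h(0+)+\sum_{n=1}^\infty r_k(n)h(\sqrt n)=\sum_{n=0}^\infty r_k(n)H(n).
\]
\end{theorem}

The integral behind Theorem \ref{general} is of a classical type, due to Bailey \cite{Ba2} for three Bessel functions; see \cite{SE} for more factors. The passage to $F_1$ uses a reduction formula that is also Bailey's.

Section \ref{prelim} contains the arithmetical estimates. Theorems \ref{decay} and \ref{Lone} are proved in Section \ref{sum}, and Theorems \ref{main} and \ref{general} in Section \ref{trans}. In Section \ref{ac} we remove the restrictions on $\lambda$ and $\nu$ and pass to Hecke's class. Section \ref{concl} lists what we have not been able to decide.

\section{Preliminary Results}\label{prelim}

Put $e(t)=e^{2\pi it}$, $\hat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$, $\kappa=(k-1)/2$ and $\omega=2\pi^{k/2}/\G(k/2)$. A radial function is also regarded as a function of the radius, and $u^\circ$ denotes the average of $u$ over rotations. Let $W$ be the Banach space of continuous radial functions on $\R^k$ for which $\|f\|_W=\|f\|_1+\|\hat f\|_1$ is finite.

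The average of $e(x\cdot\xi)$ over rotations is $\Omega(|x||\xi|)$, where
\[
\Omega(t)=\G(\tfrac k2)(\pi t)^{1-\frac k2}J_{\frac k2-1}(2\pi t)\ll(1+t)^{-1/2}.
\]
By Hankel's expansion \cite[p.~199]{Wa}, for $t\geq1$,
\begin{equation}\label{asy}
\Omega(t)=t^{-\kappa}\sum_\pm e(\pm t)\big(c_\pm+b_\pm(t)\big),\qquad b_\pm^{(i)}(t)\ll_i t^{-1-i}.
\end{equation}
The lattice point theorem of Sierpi\'nski and Landau (see \cite{Kr}) gives
\begin{equation}\label{lattice}
\#\{m\in\Z^k:|m|\leq t\}=\omega t^k/k+O(t^{k-4/3})\qquad(t\geq1).
\end{equation}
For $\Theta_X(\theta)=\sum_{|l|\leq X}e(l^2\theta)$, one has (see \cite{Bo})
\begin{equation}\label{theta}
\int_0^1|\Theta_X(\theta)|^s\,d\theta\ll_s X^{s-2}\qquad(s>4).
\end{equation}
Taking $s=k$ gives $r_k(n)\ll n^{k/2-1}$ for $k\geq5$. Taking $s=2k$ for $k\geq3$, and using the classical formula $\sum_{n\leq N}r_2(n)^2\sim4N\log N$ for $k=2$, we get, for $R\geq2$,
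\begin{equation}\label{meansq}
\sum_{n\leq R^2}r_k(n)^2\ll R^{2k-2}\ell(R)^2,\qquad
\ell(R)=\begin{cases}1,&k\geq3,\\ \sqrt{\log R},&k=2.\end{cases}
\end{equation}
Since $r_4(n)\leq8\sigma(n)$, the bound
\begin{equation}\label{loglog}
r_k(n)\ll n^{\frac k2-1}\log\log3n
\end{equation}
holds for all $k\geq4$. For $k=3$ we must allow exceptions. The next proof is the standard short Euler product argument of Littlewood and Elliott; compare \cite{GS}.

\begin{lemma}\label{rthree}
Write $n=dm^2$ with $d$ squarefree, and put $\Pi(m)=(m/\varphi(m))^2$. Then $r_3(n)\ll\sqrt n\,\Pi(m)\log2d$. Moreover, there is a set $\mathcal D$, with $O(X^{1/5})$ elements up to $X$, such that \eqref{loglog} holds for $k=3$ whenever $d\notin\mathcal D$.
\end{lemma}

\begin{proof}
Let $\chi$ be the character of $\mathbb Q(\sqrt{-d})$, of conductor $q\in\{d,4d\}$, and write $4n=qm_1^2$. By Gauss's theorem, $r_3(n)$ is at most $12$ times the Hurwitz class number of discriminant $-4n$. This class number equals \cite{Co}
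\[
\frac{\sqrt q}\pi L(1,\chi)\prod_{p^a\|m_1}\big(\sigma(p^a)-\chi(p)\sigma(p^{a-1})\big).
\]
Hence
\begin{equation}\label{class}
r_3(n)\ll\sqrt n\,L(1,\chi)\prod_{p\mid m}\frac{1-\chi(p)/p}{1-1/p},
\end{equation}
and the first claim follows from $L(1,\chi)\ll\log q$.

Put $d$ in $\mathcal D$ if $L(s,\chi)$ has a zero with $\Re s\geq49/50$ and $|\operatorname{Im}s|\leq q$. The primitive $L$-functions of conductor at most $Q$ have in all $O((Q^2T)^{3(1-\sigma)}\log^{14}QT)$ zeros with $\Re s\geq\sigma$ and $|\operatorname{Im}s|\leq T$ \cite[Theorem 12.2]{Mo}. This gives the bound for the size of $\mathcal D$.

If $d\notin\mathcal D$, the explicit formula \cite[Chapter 19]{Da}, truncated at height $\min(q,x)$, gives $\psi(x,\chi)\ll(x^{49/50}+x/q)\log^2qx$. This is $O(x/\log^2x)$ for $(\log q)^{200}\leq x\leq\exp(q^{1/4})$, and the Siegel--Walfisz theorem gives the same bound for $x>\exp(q^{1/4})$. By partial summation,
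\[
L(1,\chi)\ll\prod_{p\leq z}\big(1-\chi(p)/p\big)^{-1},\qquad z=(\log4n)^{200}.
\]
The primes $p>z$ dividing $m$ contribute $O(1)$ to the product in \eqref{class}. Therefore $r_3(n)\ll\sqrt n\prod_{p\leq z}(1-1/p)^{-1}\ll\sqrt n\log\log3n$.
\end{proof}

Let $\mathcal E=\{dm^2:d\in\mathcal D,\ m\geq1\}$ if $k=3$, and $\mathcal E=\emptyset$ if $k\geq4$.

\begin{lemma}\label{exc}
If $k=3$ and $f\in W$, then $\sum_{n\in\mathcal E}r_3(n)|f(\sqrt n)|\ll\|f\|_W$.
\end{lemma}

\begin{proof}
The function $u(t)=tf(|t|)$ on $\R$ has transform $\hat u(\xi)=-i\xi\hat f(|\xi|)$, so $\|tu\|_1+\|\xi\hat u\|_1\ll\|f\|_W$. Comparing $u(t)$ with its mean over an interval of length $1/T$, we find that
\[
|u(t)|\ll T\int_{|s-t|\leq1/(2T)}|u(s)|\,ds+\int_\R|\hat u(\xi)|\min(1,\xi^2/T^2)\,d\xi.
\]
Take $t=m\sqrt d$ and $T=2md^{1/4}/\Pi(m)$, multiply by $\Pi(m)$, and sum over $m$. As $\Pi(m)\leq2m$, we have $T\geq1$, so the intervals do not overlap and $s\geq t/2$ on them. The first terms therefore contribute $O(d^{-1/4}\|tu\|_1)$. Since $\Pi^3$ has bounded mean value,
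\[
\sum_{m\geq1}\Pi(m)^3\min(1,Y^2/m^2)\ll Y\qquad(Y>0).
\]
With $Y=|\xi|d^{-1/4}$, this shows that the second terms contribute $O(d^{-1/4}\|\xi\hat u\|_1)$. By Lemma \ref{rthree}, the required sum is $\ll\|f\|_W\sum_{d\in\mathcal D}d^{-1/4}\log2d\ll\|f\|_W$.
\end{proof}

\section{Proofs of Theorems \ref{decay} and \ref{Lone}}\label{sum}

For $x\in\R^k\setminus\{0\}$, put $f(x)=|x|^{1-k/2}F(|x|^2)$ and $g(x)=|x|^{1-k/2}G(|x|^2)$. Under the hypotheses of either theorem,
\begin{equation}\label{stand}
\int(|f|+|g|)(1+|x|)^{-1/2}\,dx<\infty,
\end{equation}
and \eqref{Hankel} says that $g(\xi)=\int f(x)\Omega(|x||\xi|)\,dx$. By Fubini's theorem, $g=\hat f$ as tempered distributions. Hence $f=\hat g$, and by continuity $f(x)=\int g(\xi)\Omega(|x||\xi|)\,d\xi$ for all $x\neq0$. Let
\[
\Delta=\sum_{m\in\Z^k\setminus\{0\}}\delta_m-dx.
\]
Then $\hat\Delta=\Delta$ and $\Sigma_N(F)=\int_{|x|^2\leq N}f\,d\Delta$. The bound $F=O(x^{-k/4-1/2})$ means that $f=O(|x|^{-k})$, and the pairs in Theorem \ref{Lone} correspond exactly to the functions $f\in W$.

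Fix a smooth radial $w$ with $0\leq w\leq1$, equal to $1$ for $|x|\leq1$ and to $0$ for $|x|\geq2$. Put
\[
w_R(x)=w(x/R),\qquad T_R(f)=\int w_Rf\,d\Delta,\qquad D_R=\widehat{w_R\Delta}=\widehat{w_R}*\Delta.
\]
We have $(1+R|x|)|\widehat{w_R}(x)|\ll\Phi_R(x):=R^k(1+R|x|)^{-3k}$. The integral of $(1+R|x-m|)^{-k}$ over any sphere is $O(R^{1-k})$, and $|x-m|\geq||x|-|m||$. Therefore
\begin{equation}\label{cap}
(\Phi_R*\delta_m)^\circ(\rho)\ll R\rho^{1-k}\big(1+R\big|\rho-|m|\big|\big)^{-2k}.
\end{equation}

\begin{lemma}\label{flux}
If $S\geq R\geq2$, then
\[
T_S(g)-T_R(f)=\int f(1-w_R)D_S^\circ\,dx-\int g(1-w_S)D_R^\circ\,dx+O_f(R^{-1/2}).
\]
\end{lemma}

\begin{proof}
By Fubini's theorem, $T_S(g)=\int fD_S^\circ$ and $T_R(f)=\int gD_R^\circ$. As $w_SD_R$ is a test function, $\int gw_SD_R=\int f\cdot(\widehat{w_S}*(w_R\Delta))$. So the remainder is $\int fE^\circ$, where
\[
E(x)=\int\widehat{w_S}(x-y)\big(w_R(x)-w_R(y)\big)\,d\Delta(y).
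\]
If $|x|\leq R/2$ or $|x|\geq4R$, the integrand vanishes unless $|x-y|\gg R+|x|$, and so $E(x)\ll(R+|x|)^{-1}$. For the other $x$, we use that the integrand is $O(\Phi_S(x-y)/(RS))$. Then \eqref{cap} gives, with $\rho=|x|$,
\[
E^\circ(\rho)\ll\frac1{RS}\Big(1+S\rho^{1-k}\sum_m\big(1+\big|\rho-|m|\big|\big)^{-2k}\Big)\ll\frac1R.
\]
Thus $E^\circ\ll R^{-1/2}(1+|x|)^{-1/2}$ everywhere, and \eqref{stand} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
We first show that
\begin{equation}\label{Dmean}
X^{-k}\int_{X\leq|x|\leq2X}|D_R^\circ|\,dx\ll
\begin{cases}1,&X\geq1,\\ \ell(R)(R/X)^{1/2},&X\geq R.\end{cases}
\end{equation}
The first bound holds because $|D_R|$ is at most $1+\sum_m|\widehat{w_R}(x-m)|$, a periodic function with mean $O(1)$. For the second, let $\rho\geq R$. By \eqref{asy},
\begin{align*}
D_R^\circ(\rho)&=\sum_{n\geq1}r_k(n)w_R(\sqrt n)\Omega(\rho\sqrt n)-\widehat{w_R}(\rho)\\
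&=\rho^{-\kappa}\sum_\pm c_\pm\sum_{1\leq n\leq4R^2}\frac{r_k(n)}{n^{\kappa/2}}w_R(\sqrt n)e(\pm\rho\sqrt n)+O\big((R/\rho)^\kappa\big).
\end{align*}
The frequencies $\sqrt n$ are at least $1/(4R)$ apart, so the mean value theorem \cite{MV} gives
\[
\int_X^{2X}\Big|\sum_{n\leq 4R^2} z_ne(\rho\sqrt n)\Big|^2d\rho\ll(X+R)\sum|z_n|^2.
\]
By \eqref{meansq}, the mean square of $D_R^\circ$ on $[X,2X]$ is $O(\ell(R)^2(R/X)^{2\kappa})$. This proves \eqref{Dmean}.

Fix $M\geq2$, and take $S=M\ell(R)^2R$ in Lemma \ref{flux}. Summing \eqref{Dmean} over dyadic shells, we see that the integral containing $g$ is $O(M^{-1/2})$. Put $\epsilon(R)=\sup_{|x|\geq R}|x|^k|f(x)|$. The integral containing $f$ and the difference $T_S(f)-T_R(f)$ are both
\[
\ll\epsilon(R)\big(\log(S/R)+\log2\ell(S)\big),
\]
which tends to $0$ by hypothesis. As $S$ takes all large values and $M$ is arbitrary, $T_S(g)-T_S(f)\to0$.

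Now choose $w$ to vanish for $|x|\geq1+\delta$. By \eqref{lattice}, $T_S(f)-\Sigma_{S^2}(F)$ and $T_S(g)-\Sigma_{S^2}(G)$ are $O(\delta+S^{-1/3})$, with constants independent of $w$. Letting $S\to\infty$ and then $\delta\to0$ proves the first assertion.

For the example, let $t\in\{2,4\}$, write $\zeta=t+iy$, and define
\[
f_t(x)=\int_0^1y^{\frac k2-1}e^{\pi i\zeta|x|^2}dy,\qquad
g_t(x)=\int_0^1y^{\frac k2-1}(-i\zeta)^{-\frac k2}e^{-\pi i|x|^2/\zeta}dy.
\]
Since $\operatorname{Im}(-1/\zeta)\geq y/17$, both functions are continuous and $O((1+|x|)^{-k})$. By Fubini's theorem, $f=f_2-f_4$ and $g=g_2-g_4$ correspond to a Hankel pair. Note that $f$ vanishes on $\Z^k$.

Insert the factor $e^{-\pi\epsilon|x|^2}$ in the four terms of \eqref{PG} and let $\epsilon\to0$. The first series is $0$, and the two integral terms tend to $g(0)$ and $f(0)=0$. For the second series, let $\vartheta(z)=\sum_{l\in\Z}e^{-\pi zl^2}$. As $t$ is even, the theta transformation gives
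\[
\sum_{m\in\Z^k}g_t(m)e^{-\pi\epsilon|m|^2}=\int_0^1y^{\frac k2-1}(1-i\epsilon\zeta)^{-\frac k2}\vartheta(z)^k\,dy,
\]
where $z=y+\epsilon\zeta^2/(1-i\epsilon\zeta)=(y+\epsilon t^2)(1+O(\epsilon))$. The function $\vartheta(z)^k-z^{-k/2}$ is bounded for $|\arg z|\leq\pi/4$. Hence the last integral equals
\[
\int_0^{1/(\epsilon t^2)}\frac{v^{k/2-1}}{(1+v)^{k/2}}\,dv+\int_0^1y^{\frac k2-1}\big(\vartheta(y)^k-y^{-\frac k2}\big)\,dy+o(1).
\]
The difference of its values at $t=2$ and $t=4$ tends to $\log4$. So, in the sense of Abel, the left side of \eqref{PG} is $-g(0)$ and the right side is $\log4-g(0)$.

By \eqref{lattice}, each partial sum or partial integral changes by $O(\delta)+o(1)$ when its endpoint varies over $[N,(1+\delta)N]$. Schmidt's Tauberian theorem \cite[Theorem 105]{Ha} says that a slowly oscillating function with an Abel limit converges to that limit. Thus all four terms converge to their Abel values.
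\end{proof}

\begin{proof}[Proof of Theorem \ref{Lone}\textup{(i)}]
Write $\Delta=\Delta_1+\Delta_2$, where $\Delta_2=\sum_{|m|^2\in\mathcal E}\delta_m$. For $\rho\geq R$, \eqref{cap} gives
\[
(\widehat{w_R}*\Delta_1)^\circ(\rho)\ll1+R\rho^{1-k}\sum_{n\notin\mathcal E}r_k(n)\big(1+R|\rho-\sqrt n|\big)^{-2k}.
\]
The terms with $|\sqrt n-\rho|>\rho/2$ contribute $O(1)$. Divide the remaining values of $\sqrt n$ into intervals of length $1/R$. Each interval contains $O(\rho/R)$ of them, so by \eqref{loglog} the sum of $r_k(n)$ over it is $O(\rho^{k-1}R^{-1}\log\log\rho)$. If $\rho\geq R^3$, this sum is $O(\rho^{k-1}R^{-1})$ by \eqref{lattice}. Hence
\begin{equation}\label{Dsup}
(\widehat{w_R}*\Delta_1)^\circ(\rho)\ll\begin{cases}\log\log R,&R\leq\rho\leq R^3,\\1,&\rho\geq R^3.\end{cases}
\end{equation}

Next, put $u_R=\widehat{w_R}*((1-w_R)f)$, so that $\int f(1-w_R)(\widehat{w_R}*\Delta_2)\,dx=\int u_R\,d\Delta_2$. We have $\widehat{u_R}=w_R\cdot(g-\widehat{w_R}*g)$, and $\widehat{w_R}$ is an approximate identity. So $\|u_R\|_W\to0$, and $\int u_R\,d\Delta_2\to0$ by Lemma \ref{exc}. The same holds with $f$ and $g$ exchanged.

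Lemma \ref{flux} with $S=R$, together with \eqref{Dsup}, now yields
\[
T_R(g)-T_R(f)\ll\log\log R\int_{R\leq|x|\leq R^3}(|f|+|g|)\,dx+o(1).
\]
For $R=\exp(3^j)$, the right side is $O(j\epsilon_j)+o(1)$, where $\epsilon_j$ denotes the integral and $\sum\epsilon_j\leq\|f\|_W$. As $\sum1/j$ diverges, $T_R(g)-T_R(f)\to0$ along a subsequence. But if both series converge, then $T_R(f)$ and $T_R(g)$ tend to the two sides of \eqref{PG}, by partial summation. So the two sides are equal.
\end{proof}

In the next proof we estimate a sum over the spheres $|x|^2=n$ by van der Corput's method. This device is used in work on the Steinhaus problem and on periodizations \cite{KW,Ko}.

\begin{proof}[Proof of Theorem \ref{Lone}\textup{(ii)}]
The compactly supported functions $w_R\cdot(\widehat{w_R}*f)$ tend to $f$ in $W$. It is therefore enough to prove, uniformly in $Y$, that
\begin{equation}\label{unif}
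\sum_{0<|m|\leq Y}f(m)\ll\|f\|_W.
\end{equation}
For $X=1,2,4,\dots$, let $\Lambda_X$ be the sum of the $\delta_m$ with $X/2<|m|\leq\min(X,Y)$. Then
\begin{equation}\label{split}
\int f\,d\Lambda_X=\int f\cdot(\widehat{w_X}*\Lambda_X)^\circ\,dx+\int g(1-w_X)(\widehat{\Lambda_X})^\circ\,dx.
\end{equation}
By \eqref{cap} and $r_k(n)\ll n^{k/2-1}$, the function $(\widehat{w_X}*\Lambda_X)^\circ$ is $O(1)$ for $X/4\leq\rho\leq4X$. Elsewhere it is $O(1/X)$, by the decay of $\Phi_X$.

Let $\rho\geq X$, and let $I\subset(X^2/4,X^2]$ be an interval. The second derivative test \cite[Theorem 5.9]{Ti} gives, for every real $\theta$,
\[
\sum_{n\in I}e(\pm\rho\sqrt n-n\theta)\ll X^2(\rho/X^3)^{1/2}+(\rho/X^3)^{-1/2}\ll(\rho X)^{1/2}.
\]
Since $r_k(n)=\int_0^1\Theta_X(\theta)^ke(-n\theta)\,d\theta$ for $n\leq X^2$, it follows from \eqref{theta} that
\[
\sum_{n\in I}r_k(n)e(\pm\rho\sqrt n)\ll X^{k-2}(\rho X)^{1/2}.
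\]
By \eqref{asy} and partial summation,
\[
(\widehat{\Lambda_X})^\circ(\rho)\ll X^{k-2}(\rho X)^{\frac12-\kappa}+X^k(\rho X)^{-\kappa-1}\ll(X/\rho)^{\frac k2-1}.
\]
Thus the absolute values of the two kernels in \eqref{split} have bounded sums over $X$, and \eqref{unif} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lone}\textup{(iii)}]
We begin on the line. Given $L\geq1$ and a large $P$, we construct a nonzero $c\in C_c^\infty(\R)$ such that the functions $c_j(t)=c(t)e(jt^2)$ satisfy
\begin{equation}\label{cj}
\|\hat c_j\|_1\ll_LP^{-1/2}\|c\|_1\qquad(1\leq j\leq L).
\end{equation}
Take distinct primes $p_1,\dots,p_L>P$, with product $Q$, and an integer $B$ with $B\equiv j\pmod{p_j}$ for each $j$. Fix a nonzero $\eta\geq0$ in $C_c^\infty(-\frac12,\frac12)$, and put
\[
c(t)=\sum_{m\in\Z}e(-Bm^2/Q)\,\eta(m/Q)\,\eta(\sqrt Q\,t-m).
\]
The summands have disjoint supports, so $\|c\|_1\gg\sqrt Q$. Also
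\[
c_j(t)=\sum_me\big((j-B)m^2/Q\big)\Psi(m/Q,\sqrt Q\,t-m),
\]
where $\Psi(x,y)=\eta(x)\eta(y)e(2jxy+jy^2/Q)$. The first factor has modulus $1$ and period $Q/p_j$ in $m$. By Parseval's identity, it is a finite sum $\sum z_\theta e(\theta m)$ with $\sum|z_\theta|\leq(Q/p_j)^{1/2}$. By Poisson's formula, the transform of $v\mapsto\sum_me(\theta m)\Psi(m/Q,v-m)$ is
\[
Q\sum_{l\in\Z}\hat\Psi\big(Q(\xi-\theta+l),\xi\big).
\]
Its $L^1$ norm is $O_L(1)$, because $\hat\Psi(x,y)\ll_L(1+|x|)^{-2}(1+|y|)^{-2}$. Dilation does not change the $L^1$ norm of a transform, so \eqref{cj} follows.

Now let $V(u)=L^{-1}\sum_{j=1}^Le(ju)$, and for large $R$ put
\[
f_R(x)=|x|^{-\kappa}c(|x|-R)V(|x|^2).
\]
Since $V=1$ on $\Z$, \eqref{lattice} gives $R^{-\kappa}\sum_m|f_R(m)|\to\omega\|c\|_1$ as $R\to\infty$. On the other hand,
\[
R^{-\kappa}\|f_R\|_1\to\omega\|c\|_1\int_0^1|V(u)|\,du\leq\omega\|c\|_1L^{-1/2}.
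\]
Moreover,
\[
\widehat{f_R}(\rho)=\frac\omega L\sum_{j=1}^L\int(R+t)^\kappa c_j(t)e(jR^2+2jRt)\,\Omega(\rho(R+t))\,dt.
\]
For $\rho\leq1$, repeated integration by parts shows that this tends to $0$ uniformly. For $\rho\geq1$, insert \eqref{asy} and integrate by parts in the terms containing $b_\pm$. This gives
\[
\rho^\kappa|\widehat{f_R}(\rho)|\ll\sum_{j,\pm}\Big\{|\hat c_j(-2jR\mp\rho)|+O_{c,L}\big(R^{-1}(1+|2jR\pm\rho|)^{-k}\big)\Big\}.
\]
Multiplying by $\rho^\kappa$ and integrating, we obtain $\limsup R^{-\kappa}\|\widehat{f_R}\|_1\ll_L\sum_j\|\hat c_j\|_1$. Hence, by \eqref{cj},
\[
\limsup_{R\to\infty}\frac{\|f_R\|_W}{\sum_m|f_R(m)|}\leq L^{-1/2}+O_L(P^{-1/2}),
\]
which can be made arbitrarily small. By the uniform boundedness principle, $\sum_m|f(m)|=\infty$ for some $f\in W$.

Finally, let $k=2$ and $v_R(x)=\sum_{m\in\Z^2}e^{-\pi|m|^2/R^2}e^{-\pi R^2|x-m|^2}$. Then $\|v_R\|_1\ll1$. The theta transformation shows that $\widehat{v_R}\geq0$, so $\|\widehat{v_R}\|_1=v_R(0)\ll1$. Also $v_R^\circ(\sqrt n)\gg r_2(n)/R^2$ for $1\leq n\leq R^2$, whence $\sum_nr_2(n)v_R^\circ(\sqrt n)\gg\log R$. With $R_j=\exp(j^3)$, the positive function $\sum_jj^{-2}v_{R_j}^\circ$ lies in $W$, and its series diverges.
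\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{general} and Their Corollaries}\label{trans}

\begin{proof}[Proof of Theorem \ref{general}]
The function $h$ and its derivatives decay exponentially, and $\Omega(t)=\G(\frac k2)\mathbf I_{k/2-1}(2\pi it)$. We claim that the Fourier transform of $h(|x|)$ is $H(|\xi|^2)$, that is,
\begin{equation}\label{Hint}
H(y)=2\pi^{k/2}\int_0^\infty t^{k-1}h(t)\,\mathbf I_{\frac k2-1}(2\pi i\sqrt y\,t)\,dt.
\end{equation}
Indeed, if $\sqrt y+\sum|a_j|<\Re b$, we may expand every $\mathbf I$ in its power series and integrate termwise by means of \cite[p.~388]{Wa}
\[
\int_0^\infty t^{s-1}K_\nu(2\pi bt)\,dt=\frac1{4(\pi b)^s}\G\Big(\frac{s-\nu}2\Big)\G\Big(\frac{s+\nu}2\Big)\qquad(\Re s>|\Re\nu|).
\]
The result is \eqref{Hdef}. The integral in \eqref{Hint} is analytic for $\Re b>\sum|\Re a_j|+|\operatorname{Im}\sqrt y|$, and so provides the continuation of $H$.

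Near $0$, $h$ is a convergent series in the powers $t^{\lambda\pm\nu+2l}$, $l\geq0$, with additional terms containing $\log t$ if $\nu\in\Z$. Hence $\tilde h(z)=\int_0^\infty h(t)t^{z-1}dt$ continues meromorphically to $\C$, with poles only at the points $-\lambda\mp\nu-2l$. Integration by parts shows that it decays faster than any power of $\operatorname{Im}z$ in vertical strips.

For $k-\frac12<\Re z<k$ we have the absolutely convergent integral \cite[p.~391]{Wa}
\[
\omega\int_0^\infty t^{k-z-1}\Omega(t)\,dt=\gamma(z):=\pi^{z-\frac k2}\frac{\G((k-z)/2)}{\G(z/2)}.
\]
Inserting Mellin's inversion formula for $h$ in \eqref{Hint}, we obtain, for $y>0$,
\begin{equation}\label{MB}
H(y)=\frac1{2\pi i}\int_{(k-1/4)}\tilde h(z)\gamma(z)y^{(z-k)/2}\,dz.
\end{equation}
Under our hypotheses, the only possible pole of $\tilde h$ with $\Re z\geq0$ is a simple pole at $z=0$, where $\gamma$ vanishes. Moving the line to $\Re z=-\delta$, for a small $\delta>0$, gives $H(y)=O(y^{-(k+\delta)/2})$. So Theorem \ref{decay}, or indeed the usual form of Poisson's formula, applies to $f(x)=h(|x|)$. Since $\int f=H(0)$ and $\int\hat f=h(0+)$, the theorem follows.
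\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $x,y$ near $0$ we have \cite[p.~102, Example 20, and \S9.4]{Ba1}
\begin{multline*}
F_4\Big(B,A;C,A;\frac{-x}{(1-x)(1-y)},\frac{-y}{(1-x)(1-y)}\Big)\\
=(1-x)^B(1-y)^BF_1(B;C-A,1+B-C;C;x,xy)
\end{multline*}
and
\[
F_1(B;b,b';C;x,y)=(1-x)^{-B}F_1\Big(B;C-b-b',b';C;\frac x{x-1},\frac{y-x}{1-x}\Big).
\]
Here Appell's $F_4$ is $\mathbf F_C$ in two variables, divided by its constant term. Put $x=uv/(uv-1)$ and $y=1-v/u$ in the first formula, and then apply the second. For $u$ near $0$ and $v/u$ near $1$, we get
\begin{multline}\label{red}
F_4\big(B,A;C,A;u^2,(1-uv)(1-u/v)\big)\\
=(v/u)^BF_1(B;A+C-B-1,1+B-C;C;uv,v^2).
\end{multline}

In Theorem \ref{general}, take $p=1$, $\mu_1=\mu$, $\lambda=\nu$, $a_1=d_0/2$ and $b=s_0/2$. Regard $n\geq0$ as a real variable, and put $u=d_0/s_0$ and $v=d_n/s_n$. From $s_nd_n=\alpha-\beta$ and $s_n^2+d_n^2=4n+2\alpha+2\beta$, we find that
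\[
uv=\frac{d_0^2}{s_n^2},\qquad\frac vu=\frac{s_0^2}{s_n^2},\qquad(1-uv)\Big(1-\frac uv\Big)=-\frac{4n}{s_0^2}.
\]
So \eqref{Hdef} and \eqref{red}, with $A=k/2$, $B=\nu+k/2$ and $C=\mu+1$, give
\begin{multline}\label{HF}
H(n)=\frac{2^{k+\nu-1}\G(\nu+\frac k2)\,s_0^\nu}{\pi^{\nu+k/2}\G(\mu+1)\,s_n^{2\nu+k}}\\
\times F_1\Big(\nu+\frac k2;\mu-\nu,\nu-\mu+\frac k2;\mu+1;\frac{d_0^2}{s_n^2},\frac{d_n^2}{s_n^2}\Big)
\end{multline}
for $\alpha,\beta$ near $1$ and $n$ near $0$.

For all $\alpha,\beta\notin(-\infty,0]$ and $n\geq0$, we have $|\Re d_0|<\Re s_0\leq\Re s_n$ and $|\Re d_n|<\Re s_n$. Hence neither argument of $F_1$ meets $[1,\infty)$, and \eqref{HF} holds throughout this range by analytic continuation. Finally,
\[
h(0+)=\frac{\G(\nu)}{2\G(\mu+1)(\pi s_0/2)^\nu}.
\]
Multiplying the identity of Theorem \ref{general} by $(\pi d_0/2)^\mu$, we arrive at \eqref{maineq}.
\end{proof}

\begin{remark}
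If $\mu=\nu$, the function $F_1$ in \eqref{maineq} is ${}_2F_1(\nu+\frac k2,\frac k2;\nu+1;d_n^2/s_n^2)$. Euler's transformation and the identity $s_n^2-d_n^2=4P_n$ then give Theorem \ref{source}.
\end{remark}

For $k=2$, the hypergeometric function in Theorem \ref{source} equals $1$, which leaves Popov's identity. With unequal orders, there is an identity of the same simple kind for every $k$.

\begin{corollary}
Let $\alpha,\beta,\nu$ be as in Theorem \ref{main}. Then
\begin{multline*}
\frac{2(\pi s_0/2)^\nu}{(\pi d_0/2)^{\nu+\frac k2-1}}\sum_{n=1}^\infty\frac{r_k(n)}{n^{\frac k4-\frac12}}I_{\nu+\frac k2-1}(\pi d_0\sqrt n)K_\nu(\pi s_0\sqrt n)\\
=-\frac{\G(\nu)}{\G(\nu+\frac k2)}+\frac{2^{k-2}}{\pi^{k/2}}\sum_{n=0}^\infty\frac{r_k(n)\,s_0^{2\nu}}{P_n\,s_n^{2\nu}\,(s_n^2-d_0^2)^{\frac k2-1}}.
\end{multline*}
\end{corollary}

\begin{proof}
Take $\mu=\nu+\frac k2-1$ in \eqref{maineq}, and use the formula $F_1(a;b,b';a;x,y)=(1-x)^{-b}(1-y)^{-b'}$.
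\end{proof}

The product $I_\mu K_\nu$ can also be summed with no power of $n$ attached.

\begin{corollary}
Let $\alpha,\beta$ be as in Theorem \ref{main}, let $\Re\mu>|\Re\nu|$, and put $A_\pm=(k+\mu\pm\nu)/2$. Then
\begin{multline*}
\sum_{n=1}^\infty r_k(n)I_\mu(\pi d_0\sqrt n)K_\nu(\pi s_0\sqrt n)
=\frac{2^{k-1}d_0^\mu\,\G(A_+)\G(A_-)}{\pi^{k/2}s_0^{k+\mu}\,\G(\frac k2)\G(\mu+1)}\\
\times\sum_{n=0}^\infty r_k(n)F_4\Big(A_+,A_-;\frac k2,\mu+1;-\frac{4n}{s_0^2},\frac{d_0^2}{s_0^2}\Big),
\end{multline*}
where $F_4$ is continued by means of \eqref{Hint}.
\end{corollary}

\begin{proof}
Take $p=1$, $\lambda=\mu_1=\mu$, $a_1=d_0/2$ and $b=s_0/2$ in Theorem \ref{general}. Here $h(0+)=0$.
\end{proof}

\section{Analytically Continuing Theorem \ref{general} to All Complex Orders}\label{ac}

In this section $k$ is any positive real number. Let $Z(s)=\sum A_nx_n^{-s}$ and $Z^*(s)=\sum B_ny_n^{-s}$ be Dirichlet series, each absolutely convergent in some half-plane. Suppose that $Z$ continues meromorphically to $\C$, with finitely many poles and polynomial growth in vertical strips, and that Hecke's functional equation holds:
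\begin{equation}\label{FE}
\pi^{-s}\G(s)Z(s)=\pi^{s-\frac k2}\G(\tfrac k2-s)Z^*(\tfrac k2-s).
\end{equation}
The choice $A_n=B_n=r_k(n)$, $x_n=y_n=n$ is an example. The integral \eqref{Hint} is a Mellin transform, so, like $\tilde h$, it continues analytically to all $k,\lambda$ with $k+\lambda\pm\nu\notin\{0,-2,-4,\dots\}$.

\begin{theorem}\label{hecke}
Let $\lambda,\nu,\mu_1,\dots,\mu_p\in\C$. Let $c$ be sufficiently large, with none of the points $-\lambda\mp\nu-2l$ on the line $\Re z=-c$. Let $H_c(y)$ be the sum of the residues of $\tilde h(z)\gamma(z)y^{(z-k)/2}$ at the poles of $\tilde h$ to the right of that line. Then
\[
\sum_{n=1}^\infty A_nh(\sqrt{x_n})=\sum_{\Re z>-c}\operatorname{Res}\big(\tilde h(z)Z(\tfrac z2)\big)+\sum_{n=1}^\infty B_n\big(H(y_n)-H_c(y_n)\big),
\]
and both series converge absolutely. If $k+\lambda+\nu$ or $k+\lambda-\nu$ belongs to $\{0,-2,-4,\dots\}$, then $H-H_c$ is to be read as its limit in $\lambda$.
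\end{theorem}

If $\nu\notin\Z$ and $h(t)=\sum_\sigma h_\sigma t^\sigma$ is the expansion of $h$ at $0$, then explicitly
\[
H_c(y)=\sum_{\Re\sigma<c}h_\sigma\gamma(-\sigma)y^{-(k+\sigma)/2}.
\]
For $p=1$ and $\lambda=\nu$, the function $H$ is still given by \eqref{HF}.

\begin{proof}
The proof of \eqref{MB} is valid for all real $k\geq2$ and $\Re\lambda>|\Re\nu|$. Replace the line there by a contour that has the poles of $\tilde h$ on its left and the points $k,k+2,\dots$ on its right. Since changing $\lambda$ only translates $\tilde h$, both sides are then analytic in $(k,\lambda)$ as long as $k+\lambda\pm\nu\notin\{0,-2,\dots\}$. So they agree for all these values. Moving the contour to the left gives
\begin{equation}\label{tail}
H(y)-H_c(y)=\frac1{2\pi i}\int_{(-c)}\tilde h(z)\gamma(z)y^{(z-k)/2}\,dz.
\end{equation}
The right side is continuous in $\lambda$, so \eqref{tail} holds at the excluded values as a limit.

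By Mellin inversion, for large $c'$,
\[
\sum_{n=1}^\infty A_nh(\sqrt{x_n})=\frac1{2\pi i}\int_{(c')}\tilde h(z)Z(\tfrac z2)\,dz.
\]
Move the line to $\Re z=-c$, collecting the stated residues. On the new line, \eqref{FE} reads $Z(z/2)=\gamma(z)\sum B_ny_n^{(z-k)/2}$, and this series converges absolutely. Termwise integration and \eqref{tail} finish the proof.
\end{proof}

\section{Concluding Remarks and Further Possible Work}\label{concl}

For $k\geq3$, the $o$ in Theorem \ref{decay} cannot be replaced by $O$. For $k\geq5$, convergence in Theorem \ref{Lone}(ii) cannot be replaced by absolute convergence. We have not settled three questions in low dimensions.
\begin{enumerate}
\item Is the factor $\log\log x$ in Theorem \ref{decay} needed when $k=2$?
\item Does Theorem \ref{Lone}(i) hold for $k=2$? This case lies between Katznelson's counterexample and our theorem.
\item Does Theorem \ref{Lone}(ii) hold for $k=3$ and $k=4$? It fails for $k=2$, and our proof uses \eqref{theta} with $s=k$, which is false for $s\leq4$.
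\end{enumerate}

\end{document}
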